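\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of persistence and convergence in a parabolic-parabolic
chemotaxis system with logistic source on $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long time behavior of the chemotaxis system
\[
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu), & x\in\R^N,\ t>0,\\
v_t=\Delta v-\lambda v+\mu u, & x\in\R^N,\ t>0,
\end{cases}
\]
with positive constant coefficients. Shen and Xue proved that if
$b>\frac{N\chi\mu}{4}$, then non-negative solutions are global and bounded, and
$u$ eventually stays above a positive constant independent of the data whenever
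$\inf u_0>0$. They also proved exponential convergence to
$(\frac ab,\frac{\mu a}{\lambda b})$ when $\lambda\ge\frac a2$ and
$\frac{b}{\chi\mu}$ is sufficiently large. We obtain all three results by applying
the weak maximum principle to the function
\[
u-c\ln u+\frac{\chi}{2\mu}|\nabla v|^2 .
\]
Boundedness corresponds to $c=0$, persistence to small $c>0$, and convergence to
$c=\frac ab$. The argument gives convergence for every $\lambda>0$, under the
explicit condition $b>\frac{\chi\mu}{4}\max\{N,\frac a\lambda\}$.
\end{abstract}

\section{Introduction and statements of the main results}

This paper concerns the Cauchy problem for
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu), & x\in\R^N,\ t>0,\\
v_t=\Delta v-\lambda v+\mu u, & x\in\R^N,\ t>0,
\end{cases}
\end{equation}
where $N\ge1$ and $\chi,a,b,\lambda,\mu>0$. A population of density $u$ grows
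logistically and moves, with sensitivity $\chi$, up the gradient of a chemical of
concentration $v$. The chemical is secreted at rate $\mu$ and decays at rate
$\lambda$. Models of this kind go back to Keller and Segel \cite{KS}. One asks
whether solutions remain bounded, whether the population survives at every
location, and whether it approaches the constant equilibrium.

Consider first bounded domains with Neumann boundary conditions. On convex
domains, Winkler proved global boundedness for $b>\frac{N\chi\mu}{4}$ \cite{W10}
and convergence to the equilibrium for large $b$ \cite{W14}. Jiang \cite{J}
recently extended the first result to unequal diffusion rates. Explicit conditions
for convergence were obtained from integral Lyapunov functionals by He and Zheng
\cite{HZ} and by Xiang \cite{X}. Tao and Winkler \cite{TW} showed that the total
mass stays away from zero, and Issa and Shen \cite{IS} established pointwise
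persistence. See \cite{CRS} for recent work on persistence and stabilization in
parabolic-elliptic models.

On the whole space, strictly positive solutions have infinite mass, and these
integral quantities are not directly available. For the parabolic-elliptic version
of \eqref{main}, the three questions were studied by Salako and Shen
\cite{SS1,SS2}. For \eqref{main} itself, global existence, persistence and
convergence were proved by Shen and Xue \cite{SX}. They went on to study spreading
speeds in \cite{SX2}, and Li and Chen \cite{LC} considered more general sources.
For a model in which the chemical is consumed, Hassan, Shen and Zhang \cite{HSZ}
derived lower bounds with the help of Harnack inequalities of the type found in
\cite{BHR,HH}.

Our purpose is to give a short and self-contained proof of the theorems of
\cite{SX}, and above all of the persistence theorem. No result of the papers just
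mentioned is used in the proofs.

\subsection{Notations and main results}

Let $X=C^b_{\rm unif}(\R^N)$ be the space of bounded uniformly continuous
functions with the norm $\|\cdot\|_\infty$. Let $X^1=C^{b,1}_{\rm unif}(\R^N)$
consist of the functions that lie in $X$ together with their first derivatives,
with the usual norm. We call $(u_0,v_0)\in X\times X^1$ \emph{admissible} if
$u_0\ge0$ and $v_0\ge0$. By a \emph{solution} on $[0,T)$ we mean a pair
$(u,v)\in C([0,T),X\times X^1)$ that is of class $C^{2,1}$ and satisfies
\eqref{main} on $\R^N\times(0,T)$. We often write $u(t)$ for $u(\cdot,t)$.

We begin with local solvability, which is standard and is included for
completeness.

\begin{tm}\label{local}
Each admissible $(u_0,v_0)$ is the initial value of a unique maximal solution
$(u,v)$ of \eqref{main}, defined on an interval $[0,T_{\max})$. This solution is
non-negative. It is smooth for $t>0$, and each of its derivatives is bounded on
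$\R^N\times[t_1,T]$ whenever $0<t_1<T<T_{\max}$. If $T_{\max}<\infty$, then
$\|u(t)\|_\infty+\|\nabla v(t)\|_\infty\to\infty$ as $t\to T_{\max}$. If
$\inf u_0>0$, then $\inf_{\R^N\times[0,T]}u>0$ for every $T<T_{\max}$.
\end{tm}

From now on $(u,v)$ denotes this solution. The next result gives global existence
and upper bounds.

\begin{tm}\label{global}
Let $b>\frac{N\chi\mu}{4}$. For all admissible data, $T_{\max}=\infty$, the
functions $u,v,\nabla v$ are bounded, and
\begin{equation}\label{upper1}
\limsup_{t\to\infty}\|u(t)\|_\infty\le
\frac{(2\lambda+a)^2}{2\lambda(4b-N\chi\mu)} .
\end{equation}
If in addition $\lambda\ge\frac a2$, then
\begin{equation}\label{upper2}
\limsup_{t\to\infty}\|u(t)\|_\infty\le\frac{4a}{4b-N\chi\mu}.
\end{equation}
\end{tm}

The central result is pointwise persistence under the same hypothesis.

\begin{tm}\label{persist}
Let $b>\frac{N\chi\mu}{4}$. There are constants $0<m<M$, depending only on
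$N,\chi,a,b,\lambda,\mu$, with the following property. For all admissible data
with $\inf u_0>0$, there is $T=T(u_0,v_0)$ such that
\[
m\le u(x,t)\le M\qquad\text{for all }x\in\R^N,\ t\ge T .
\]
\end{tm}

Finally, we have exponential convergence to the constant equilibrium.

\begin{tm}\label{converge}
Let
\begin{equation}\label{cond}
b>\frac{\chi\mu}{4}\max\Big\{N,\frac a\lambda\Big\}
\qquad\text{and}\qquad
0<\alpha<\min\Big\{a-\frac{Na\chi\mu}{4b},\ \lambda-\frac{a\chi\mu}{4b}\Big\}.
\end{equation}
For all admissible data with $\inf u_0>0$, there is $C>0$ such that
\[
\Big\|u(t)-\frac ab\Big\|_\infty+\Big\|v(t)-\frac{\mu a}{\lambda b}\Big\|_\infty
\le Ce^{-\alpha t}\qquad\text{for all }t\ge0 .
\]
\end{tm}

\subsection{Remarks on the main results}

\begin{itemize}
\item[1.] Theorems \ref{local}--\ref{converge} contain Theorems 1.1--1.4 of
\cite{SX}, respectively. The last of these asserts exponential convergence for
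$\lambda\ge\frac a2$ and $b>K\chi\mu$, with some non-explicit
$K=K(a,\lambda,N)>\frac N4$. By Theorem \ref{converge}, one may take
$K=\frac14(N+\frac a\lambda)$ and drop the restriction on $\lambda$. If
$\lambda\ge\frac aN$, then convergence holds in the entire range
$b>\frac{N\chi\mu}{4}$.

\item[2.] The difficulty in Theorem \ref{persist} is that $\chi\Delta v$ may exceed
the growth rate $a$ at a point where $u$ is small. In \cite{SX} one first derives
uniform bounds on the second derivatives of $v$. One then shows that $v$ and its
derivatives become small if $u$ stays small on a large ball, and compares $u$ with
a Dirichlet eigenfunction. This involves three compactness arguments and a
decomposition of the time axis. Convergence needs a further chain of semigroup
estimates.

Here $\Delta v$ is removed algebraically. The equation for $|\nabla v|^2$ contains
the dissipation $|D^2v|^2$, which absorbs the $\Delta v$ terms in the equations for
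$u$ and $\ln u$ at the same time (Lemma \ref{key}). An upper bound for
$u-c\ln u+\frac{\chi}{2\mu}|\nabla v|^2$ then bounds $u$ from both sides. Beyond
local solvability, we need no regularity estimate, localization, eigenfunction,
passage to limiting solutions, or Harnack inequality.

\item[3.] The ingredients have the following origins. The case $c=0$ of Lemma
\ref{key} is due to Winkler \cite{W10}, and our proof of Theorem \ref{global} is
essentially the one in \cite{W10,W14,SX}. The integral of $u-c-c\ln\frac uc$ with
$c=\frac ab$ is a familiar entropy; see \cite{HZ,X}. Tao and Winkler \cite{TW}
proved persistence of mass with a linear combination of $\int\ln u$, $\int u$ and
$\int v^2$, and our function can be viewed as a pointwise counterpart of theirs.
What we add is the observation that the entropy density and Winkler's gradient
term together satisfy a pointwise differential inequality for every $c>0$. We have
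not found this inequality in the literature. Like Winkler's, it relies on the two
diffusion rates in \eqref{main} being equal.

\item[4.] The linearization of \eqref{main} at the equilibrium acts on the mode
$\cos(\xi\cdot x)$ by a $2\times2$ matrix with determinant
$(|\xi|^2+a)(|\xi|^2+\lambda)-\frac{a\chi\mu}{b}|\xi|^2$. Taking
$|\xi|^2=\sqrt{a\lambda}$, we see that there is a growing mode if
$\frac{\chi\mu}{b}>(1+\sqrt{\lambda/a})^2$. For $N=1$ and $a=\lambda$, the
threshold $b=\frac{\chi\mu}{4}$ in \eqref{cond} is therefore exactly the threshold
of linear stability. We do not claim that \eqref{cond} is optimal in general. For
$N\le3$ and small $\lambda/a$, Theorem \ref{persist} also covers parameters for
which the equilibrium is linearly unstable.
\end{itemize}

Section 2 contains the maximum principle and the differential inequality.
Theorems \ref{local} and \ref{global} are proved in Section 3, Theorem
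\ref{persist} in Section 4, and Theorem \ref{converge} in Section 5.

\section{Preliminaries}

We write $\cL=\partial_t-\Delta$. The weak maximum principle will be used in the
following classical form.

\begin{lem}\label{mp}
Let $z$ be bounded and continuous on $\R^N\times[t_0,T]$ and of class $C^{2,1}$ on
$\R^N\times(t_0,T]$, and let $B$ be a bounded vector field. Suppose that
$z(t_0)\le0$, and that $\cL z+B\cdot\nabla z\le0$ wherever $z>0$. Then $z\le0$.
\end{lem}

\begin{proof}
The function $\psi=\sqrt{1+|x|^2}+(N+1+\|B\|_\infty)(t-t_0)$ satisfies
$\cL\psi+B\cdot\nabla\psi\ge1$. Let $\varepsilon>0$. If $z-\varepsilon\psi$ is
positive somewhere, then it attains a positive maximum at a point with $t>t_0$.
There $(\cL+B\cdot\nabla)(z-\varepsilon\psi)\ge0$. But $z>0$ at that point, so the
same expression is at most $-\varepsilon$. Hence $z\le\varepsilon\psi$, and we let
$\varepsilon\to0$.
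\end{proof}

In particular, for $z$ with the same boundedness and regularity and for constants
$\rho>0$ and $k\ge0$,
\begin{equation}\label{decay}
\cL z+\rho z\le\rho k\quad\Longrightarrow\quad
z\le k+e^{-\rho(t-t_0)}\|z(t_0)\|_\infty .
\end{equation}
To see this, apply Lemma \ref{mp} to the difference of the two sides of the last
inequality.

We turn to the main computation. Put
\[
\beta=b-\frac{N\chi\mu}{4},\qquad Q=\frac{\chi}{2\mu}|\nabla v|^2,\qquad
W_c=h_c(u)+Q,
\]
where $h_0(s)=s$ and, for $c>0$,
\begin{equation}\label{h}
h_c(s)=s-c-c\ln\frac sc=\int_c^s\frac{r-c}{r}\,dr\ge0\qquad(s>0).
\end{equation}

\begin{lem}\label{key}
Let $(u,v)$ be smooth and satisfy \eqref{main}. If $c=0$, or if $c>0$ and $u>0$,
then
\begin{equation}\label{keyineq}
\cL W_c\le(a-bc)(u-c)-\beta(u-c)^2-\Big(2\lambda-\frac{\chi\mu c}{2}\Big)Q .
\end{equation}
\end{lem}

\begin{proof}
The equations and the identity
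$\frac12\cL|\nabla v|^2=\nabla v\cdot\nabla\cL v-|D^2v|^2$ give
\begin{align*}
\cL u&=-\chi\nabla u\cdot\nabla v+u(a-bu-\chi\Delta v),\\
\cL Q&=\chi\nabla u\cdot\nabla v-2\lambda Q-\frac\chi\mu|D^2v|^2 .
\end{align*}
If $u>0$, then
\[
\cL\ln u=|\nabla\ln u|^2-\chi\nabla\ln u\cdot\nabla v+a-bu-\chi\Delta v
\ge-\frac{\chi\mu}{2}Q+a-bu-\chi\Delta v,
\]
because $|\xi|^2-\chi\,\xi\cdot\nabla v\ge-\frac{\chi^2}{4}|\nabla v|^2
=-\frac{\chi\mu}{2}Q$ for all $\xi\in\R^N$. In $\cL u+\cL Q-c\,\cL\ln u$ the terms
$\chi\nabla u\cdot\nabla v$ cancel, and we are left with
\[
\cL W_c\le(u-c)(a-bu)-\chi(u-c)\Delta v-\frac\chi\mu|D^2v|^2
-\Big(2\lambda-\frac{\chi\mu c}{2}\Big)Q .
\]
Since $(\Delta v)^2\le N|D^2v|^2$, Young's inequality yields
\[
-\chi(u-c)\Delta v-\frac\chi\mu|D^2v|^2\le\frac{N\chi\mu}{4}(u-c)^2 .
\]
Writing $a-bu=(a-bc)-b(u-c)$ gives \eqref{keyineq}.
\end{proof}

\section{Local and global existence of classical solutions}

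\subsection{Proof of Theorem \ref{local}}

We use three textbook facts about the heat equation.
\begin{itemize}
\item[(H1)] The heat semigroup is strongly continuous on $X$, with
$\|e^{t\Delta}f\|_\infty\le\|f\|_\infty$ and
$\|\nabla e^{t\Delta}f\|_\infty\le C_Nt^{-1/2}\|f\|_\infty$.
\item[(H2)] A bounded continuous function on $\R^N\times[0,T]$ that vanishes at
$t=0$ and solves $\cL z=0$ in distributions is zero. (It is smooth for $t>0$, so
Lemma \ref{mp} applies to $\pm z$.)
\item[(H3)] Let $z$ be a bounded solution of $\cL z=f$ on $\R^N\times(t_0,T]$, and
let $t_1>t_0$. If $f$ is bounded, then $z$ and $\nabla z$ are bounded and uniformly
H\"older continuous on $\R^N\times[t_1,T]$. If $f\in C^{l,l/2}$ with $l>0$ not an
integer, then $z\in C^{l+2,l/2+1}(\R^N\times[t_1,T])$. These are the interior
estimates of \cite[Chapter IV]{LSU}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{local}]
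\textbf{(i) Existence and regularity.} For $w=(u,p)$, with $p$ standing for
$\nabla v$, consider
\[
\cL w=F[w]:=\big(-\chi\nabla\cdot(up)+u(a-bu),\ \mu\nabla u-\lambda p\big),
\qquad w(0)=w_0:=(u_0,\nabla v_0).
\]
For $T\le1$, let $E$ be the Banach space of those $w$ whose components lie in
$C([0,T],X)\cap C((0,T],X^1)$ and for which
\[
\|w\|_E=\sup_{0<t\le T}\big(\|w(t)\|_\infty+t^{1/2}\|\nabla w(t)\|_\infty\big)
<\infty .
\]
Let $r=(1+C_N)\|w_0\|_\infty+1$. The expression $F[w]$ is polynomial in
$(w,\nabla w)$ and affine in $\nabla w$. So, on the closed ball of radius $r$ in
$E$,
\[
\|F[w](s)\|_\infty\le C_rs^{-1/2},\qquad
\|F[w](s)-F[\tilde w](s)\|_\infty\le C_rs^{-1/2}\|w-\tilde w\|_E .
\]
Moreover,
\[
\int_0^ts^{-1/2}\,ds+C_Nt^{1/2}\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds
=(2+\pi C_N)t^{1/2}.
\]
By (H1), the map
$w\mapsto e^{t\Delta}w_0+\int_0^te^{(t-s)\Delta}F[w](s)\,ds$ is therefore a
contraction of this ball, for some $T>0$ that depends only on the coefficients and
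an upper bound for $\|w_0\|_\infty$. Let $(u,p)$ be its fixed point, and define
\begin{equation}\label{duhamel}
v(t)=e^{-\lambda t}e^{t\Delta}v_0
+\mu\int_0^te^{-\lambda(t-s)}e^{(t-s)\Delta}u(s)\,ds .
\end{equation}
Then $v\in C([0,T],X^1)$, and (H2) applied to $e^{\lambda t}(p-\nabla v)$ gives
$p=\nabla v$. Repeated use of (H3) shows that all derivatives of $w$, and then of
$v$, exist and are bounded on $\R^N\times[t_1,T]$ for each $t_1>0$. Thus $(u,v)$ is
a solution. Note also that $\|\Delta v(t)\|_\infty\le Ct^{-1/2}$, since $w\in E$.

\medskip
\noindent\textbf{(ii) Uniqueness and continuation.} By (H2), every solution
satisfies \eqref{duhamel} and
\[
u(t)=e^{t\Delta}u_0+\int_0^t\Big(-\chi\nabla\cdot e^{(t-s)\Delta}(u\nabla v)(s)
+e^{(t-s)\Delta}(au-bu^2)(s)\Big)\,ds .
\]
For two solutions with the same data, let $d(t)$ be the supremum of
$|u-\tilde u|+|\nabla v-\nabla\tilde v|$ over $\R^N\times[0,t]$. By (H1),
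$d(t)\le Ct^{1/2}d(t)$ for small $t$. So $u=\tilde u$ for small $t$, and then
$v=\tilde v$ by \eqref{duhamel}. Restarting from any time up to which the solutions
agree proves uniqueness. Hence there is a maximal solution. The blow-up criterion
holds because the existence time in (i) is controlled by
$\|u_0\|_\infty+\|\nabla v_0\|_\infty$.

\medskip
\noindent\textbf{(iii) Positivity.} Fix $T<T_{\max}$. On $\R^N\times(0,T]$ we have
\[
\cL u+\chi\nabla v\cdot\nabla u=(a-bu-\chi\Delta v)u,\qquad
|a-bu-\chi\Delta v|\le kt^{-1/2}
\]
for some constant $k$. Lemma \ref{mp} with $B=\chi\nabla v$ and
$z=-e^{-2k\sqrt t}u$ gives $u\ge0$. A second application, with
$z=\inf u_0-e^{2k\sqrt t}u$, gives $u\ge e^{-2k\sqrt t}\inf u_0$. Finally, $v\ge0$
by \eqref{duhamel}.
\end{proof}

\subsection{Proof of Theorem \ref{global}}

\begin{proof}[Proof of Theorem \ref{global}]
Take $c=0$ and $0<\rho\le2\lambda$. Since $\beta>0$, Lemma \ref{key} gives
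\[
\cL W_0+\rho W_0\le(a+\rho)u-\beta u^2\le\frac{(a+\rho)^2}{4\beta}.
\]
By \eqref{decay},
\[
u+Q=W_0\le\frac{(a+\rho)^2}{4\beta\rho}+e^{-\rho t}\|W_0(0)\|_\infty
\qquad(0\le t<T_{\max}).
\]
Thus $u$ and $\nabla v$ are bounded and $T_{\max}=\infty$. By \eqref{duhamel}, $v$
is bounded too. The choice $\rho=2\lambda$ gives \eqref{upper1}. If
$\lambda\ge\frac a2$, the choice $\rho=a$ gives \eqref{upper2}.
\end{proof}

\section{Persistence}

For small $c>0$, the right side of \eqref{keyineq} is uniformly negative wherever
$W_c$ is large. This is all that the proof needs.

\begin{proof}[Proof of Theorem \ref{persist}]
Put
\[
c=\min\Big\{\frac ab,\frac{2\lambda}{\chi\mu}\Big\},\qquad
\eta=\frac{\beta c^2}{4},\qquad g(s)=(a-bc)(s-c)-\beta(s-c)^2 .
\]
By Theorems \ref{local} and \ref{global}, $W_c$ is defined for all $t\ge0$, and it
is bounded and continuous on each strip $\R^N\times[0,t]$. By Lemma \ref{key},
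\[
\cL W_c\le g(u)-\lambda Q .
\]
Consider the set
\[
D=\{(s,q)\in(0,\infty)\times[0,\infty):\ g(s)-\lambda q\ge-\eta\}.
\]
It contains $(c,0)$, and it is bounded because $\beta>0$. For $s<\frac c2$ we have
$g(s)\le-\beta(s-c)^2<-\eta$, since $a-bc\ge0$. Hence $D$ is a compact subset of
$[\frac c2,\infty)\times[0,\infty)$, and
\[
R=\max_{(s,q)\in D}\big(h_c(s)+q\big)
\]
is a finite non-negative number depending only on $N$ and the coefficients. At a
point where $W_c>R$ we have $(u,Q)\notin D$. Therefore
\begin{equation}\label{drop}
\cL W_c<-\eta\qquad\text{wherever }W_c>R .
\end{equation}

Let $A=1+\|W_c(0)\|_\infty$ and $y(t)=R+Ae^{-\eta t/A}$. Then $y(0)\ge W_c(\cdot,0)$,
$y>R$ and $y'\ge-\eta$. By \eqref{drop}, $\cL(W_c-y)<0$ wherever $W_c-y>0$. Lemma
\ref{mp} gives $W_c\le y$ for all $t\ge0$. In particular,
\[
h_c(u)\le R+1\qquad\text{for all }x\in\R^N,\ t\ge T:=\frac{A\ln A}{\eta}.
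\]
The function $h_c$ is strictly convex, vanishes at $c$, and tends to $\infty$ at
both $0$ and $\infty$. So $m\le u\le M$ for $t\ge T$, where $0<m<M$ are the two
roots of $h_c(s)=R+1$. These do not depend on the initial data.
\end{proof}

\section{Asymptotic behavior of strictly positive solutions}

For $c=\frac ab$, the first term on the right side of \eqref{keyineq} vanishes, and
$W_c$ becomes a pointwise Lyapunov function.

\begin{proof}[Proof of Theorem \ref{converge}]
Put $c=\frac ab$ and $\gamma=\lambda-\frac{a\chi\mu}{4b}$. The assumptions
\eqref{cond} say that $\beta>0$, $\gamma>0$ and $0<\alpha<\min\{\beta c,\gamma\}$.
By Lemma \ref{key},
\[
\cL W_c\le-\beta(u-c)^2-2\gamma Q .
\]
By Theorem \ref{persist}, there are $T$ and $0<m\le c\le M$ such that
$m\le u\le M$ for $t\ge T$. For any such $m,M,T$, the integral in \eqref{h} gives
\[
\frac{(u-c)^2}{2M}\le h_c(u)\le\frac{(u-c)^2}{2m}\qquad(t\ge T).
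\]
Hence $\cL W_c\le-2\sigma W_c$ for $t\ge T$, where $\sigma=\min\{\beta m,\gamma\}$.
By \eqref{decay},
\[
(u-c)^2\le2MW_c\le2M\|W_c(T)\|_\infty\,e^{-2\sigma(t-T)}\qquad(t\ge T).
\]
Thus $u\to c$ uniformly and exponentially. After increasing $T$, we may therefore
take $m=\alpha/\beta<c$, so that $\sigma=\alpha$. As $u$ is bounded, we obtain
$\|u(t)-c\|_\infty\le Ce^{-\alpha t}$ for all $t\ge0$.

Finally, \eqref{duhamel} gives
\[
\Big\|v(t)-\frac{\mu c}{\lambda}\Big\|_\infty
\le e^{-\lambda t}\Big\|v_0-\frac{\mu c}{\lambda}\Big\|_\infty
+\mu C\int_0^te^{-\lambda(t-s)}e^{-\alpha s}\,ds\le C'e^{-\alpha t},
\]
because $\alpha<\gamma<\lambda$.
\end{proof}

\end{document}
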